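\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\oD}{\overline{\mathbb{D}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\GN}{\mathcal{G}_0}
\newcommand{\pr}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title[Envelopes of holomorphy and homotopies of discs]
{Envelopes of holomorphy and homotopies of discs with fixed center}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32D10; 32D26; 32E10}
\keywords{envelopes of holomorphy, continuity principle, analytic discs,
Riemann domains}

\begin{document}

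\begin{abstract}
A theorem of J\"oricke describes the envelope of holomorphy of a domain in a
Stein manifold as a set of equivalence classes of immersed analytic discs with
boundary in the domain. We give a short proof. An explicit formula shows that
equivalent discs can be deformed into each other without moving the center.
The formula works with parameters, and this reduces pseudoconvexity of the set
of classes to the standard approximate solution of a Riemann--Hilbert problem.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The envelope of holomorphy of a domain $G$ in a Stein manifold is usually
constructed from the holomorphic functions on $G$, and such constructions say
little about its geometry. The continuity principle is geometric: functions
continue along a family of analytic discs that starts in $G$ and keeps its
boundaries there. A priori it has to be applied over and over to exhaust the
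envelope.

J\"oricke \cite{J} proved that one application is enough, and that the sheets
of the envelope can be read off from homotopies of pairs of discs. She forms a
Riemann domain of equivalence classes of discs, and the difficulty is to show
that it is pseudoconvex. For this one has to choose representatives
continuously over a two-parameter family of classes. In \cite{J} an
equivalence of two discs is recorded by a planar tree. The representatives are
chosen after attaching families of trees to the discs of a Hartogs family. The
trees are rearranged by a ``peeling'' procedure and then fattened by Mergelyan
approximation on varying planar domains. We know of no other proof.

Two other papers are close to our subject. L\'arusson and Poletsky \cite{LP}
identify two discs if they are homotopic with fixed center. They show that the
quotient is locally homeomorphic to the ambient manifold, and they leave open
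whether it is Hausdorff. Lempert \cite{L} considers discs with boundary in a
shell between level sets of a strictly plurisubharmonic exhaustion. He proves
that in this case the center map is a Serre fibration.

The new step here is Lemma \ref{key}. It shows that, for discs which can be
shrunk to a point of $G$, the relations of \cite{J} and \cite{LP} are the
same. The required homotopy is given by formula \eqref{formula}, which depends
continuously on parameters. It follows that representatives can be chosen
continuously over any cube, with no change of the given family of classes.
Trees, peeling and varying planar domains are then not needed.

The remaining tools are known. The division into Propositions 1--3 and the
final appeal to Docquier and Grauert follow \cite{J}. So does the idea of
making changes where the discs have collapsed into $G$: the function
$\tau_\theta$ in Lemma \ref{key} plays the part of the fattened ``axons'' of
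\cite{J}. Functions are continued by boundary means as in
\cite[Section 3]{L}. The patching in Lemma \ref{cube} is a version with
parameters of a step in \cite[Section 2]{LP}. Lemma \ref{RH} is the
construction of Poletsky \cite{P} and Forstneri\v c--Globevnik \cite{FG}, in
the form used in \cite{L,LP}. We prove all of these steps.

\section{Statement of results}

Let $X$ be a Stein manifold of dimension $n\ge2$ and let $G\subset X$ be a
domain. We write $\D$ for the unit disc, $\T$ for its boundary and $I$ for
$[0,1]$. The center of a map $f$ defined on $\oD$ is $f(0)$. A Riemann domain
over $X$ is a Hausdorff complex manifold with a locally biholomorphic
projection to $X$. The envelope of holomorphy of $G$ is denoted by $\tilde G$,
and $i:G\to\tilde G$ is the canonical embedding. The next two definitions are
those of \cite{J}.

\begin{definition}
A $G$-disc is a map $d:\oD\to X$ with $d(\T)\subset G$ which extends to a
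holomorphic immersion of a neighbourhood of $\oD$. It belongs to $\GN$ if a
path of $G$-discs joins it to a $G$-disc with image in $G$.
\end{definition}

Paths of $G$-discs are continuous in the $C^1$ topology. A $G$-disc $d$ with
image in $G$ shrinks to its center through the discs $d(sz)$, which are small
and embedded for small $s>0$. Hence $\GN$ consists of the discs that can be
shrunk through $G$-discs to a point of $G$.

\begin{definition}\label{equiv}
Let $\sim$ be the smallest equivalence relation on $\GN$ with the following
properties.
\begin{itemize}
\item[(i)] If $d$ and $d'$ have image in $G$ and $d(0)=d'(0)$, then
$d\sim d'$.
\item[(ii)] If $d_t$ and $d'_t$, $t\in I$, are paths in $\GN$ with
$d_t(0)=d'_t(0)$ for all $t$, and $d_0\sim d_0'$, then $d_1\sim d_1'$.
\end{itemize}
\end{definition}

\begin{theorem}[J\"oricke]\label{main}
The set $\hat G=\GN/\!\sim$ carries the structure of a connected Riemann
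domain over $X$ whose projection sends a class to its center. Sending $x\in G$
to the class of the small embedded discs in $G$ with center $x$ embeds $G$ in
$\hat G$. With this projection and this embedding, $\hat G$ is the envelope of
holomorphy of $G$. In particular, the points of $\tilde G$ over $x\in X$
correspond bijectively to the classes of discs in $\GN$ with center $x$.
\end{theorem}

This is Theorem 1 of \cite{J}, stated for $n=2$ in the preprint of 2008. The
dimension enters our proof only in Section 5, where $n\ge2$ is used to make
discs immersed. The proof also gives a simpler description of the classes.

\begin{theorem}\label{fixed}
Two discs in $\GN$ are equivalent if and only if they are joined by a path of
$G$-discs with constant center.
\end{theorem}

The statement from \cite{J} that one application of the continuity principle
suffices takes the following form.

\begin{corollary}\label{once}
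For every $y\in\tilde G$ there is a continuous family of analytic discs
$\tilde d_t:\oD\to\tilde G$, $t\in I$, with boundaries in $i(G)$, such that
$\tilde d_0$ is constant, $\tilde d_t$ is immersed for $t>0$, and
$\tilde d_1(0)=y$.
\end{corollary}

\section{A description of the equivalence by homotopies with fixed center}

Until Section 5 we work with a larger space of discs, in which linear
operations are available. Embed $X$ as a closed submanifold of some $\C^N$.
There is a holomorphic retraction $\rho:\Omega\to X$ of an open neighbourhood
$\Omega$ of $X$ in $\C^N$ \cite{DG}. Put $W=\rho^{-1}(G)$. Let $A$ be the
Banach space of continuous maps $\oD\to\C^N$ that are holomorphic on $\D$, with
the supremum norm, and let $A_0=\{f\in A:f(0)=0\}$. Define
\begin{align*}
\B&=\{f\in A:\ f(0)\in X,\ f(\oD)\subset\Omega,\ f(\T)\subset W\},\\
\E&=\{(f,g)\in\B\times\B:\ f(0)=g(0)\}.
\end{align*}
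Splitting off the center identifies $\B$ and $\E$ with open subsets of
$X\times A_0$ and $X\times A_0\times A_0$. So they are complex Banach
manifolds, and their components are open, closed and path connected.

We identify a point of $G$ with the constant disc at that point. Since $G$ is
connected, these discs lie in one component $\B_0$ of $\B$, and the pairs
$(p,p)$, $p\in G$, lie in one component $\E_0$ of $\E$. Clearly
$\E_0\subset\B_0\times\B_0$. As in \cite{LP}, we consider the equivalence
relation
\[
f\simeq g\quad\Longleftrightarrow\quad
\text{$f$ and $g$ are joined by a path in $\B$ with constant center.}
\]

\begin{lemma}\label{key}
Let $K$ be a compact metric space. Suppose a continuous map $K\to\E$,
$k\mapsto(f_k,g_k)$, is homotopic in $\E$ to the constant map $(p,p)$ for some
$p\in G$. Then the maps $k\mapsto f_k$ and $k\mapsto g_k$ are joined by a
homotopy $K\times I\to\B$ which, for each $k$, keeps the center fixed.
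\end{lemma}

The idea is to build a disc whose boundary follows the discs $g$ over the arc
$|\arg\zeta|<\theta$ and the discs $f$ over the rest of $\T$, and to let
$\theta$ grow from $0$ to $\pi$. Near the ends of the arc the boundary runs
back along the given homotopy to $p$, where the two families agree.

\begin{proof}
We omit $k$ from the notation. All maps below depend continuously on $k$, and
by compactness all constants can be chosen independent of $k$. Let
$(f_t,g_t)$, $t\in I$, be the given homotopy, with $f_0=g_0=p$ and
$(f_1,g_1)=(f,g)$.

\smallskip
\noindent\emph{Step 1. Making $t$ complex.}
The map $f_t(z)+g_t(w)-f_t(0)$ equals $f_t(z)$ for $w=0$ and $g_t(w)$ for
$z=0$. On $I\times\oD^2$ it is the uniform limit, as $m\to\infty$, of its
Bernstein polynomials
\[
H(t,z,w)=\sum_{j=0}^m\binom mj t^j(1-t)^{m-j}
\bigl(f_{j/m}(z)+g_{j/m}(w)-f_{j/m}(0)\bigr).
\]
These are continuous on $\C\times\oD^2$, holomorphic in the interior, and
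satisfy
\begin{equation}\label{ends}
H(0,z,w)=p,\qquad H(1,z,0)=f(z),\qquad H(1,0,w)=g(w).
\end{equation}
For $\delta\ge0$ let $U$ be the compact convex set
$\{t\in\C:\operatorname{dist}(t,I)\le\delta\}$. Consider the following
conditions on $U\times\oD^2$:
\begin{equation}\label{incl}
\begin{aligned}
H(t,z,w)&\in\Omega&&\text{if }|zw|\le\delta,\\
H(t,z,w)&\in W&&\text{if }|zw|\le\delta\text{ and }\max(|z|,|w|)=1.
\end{aligned}
\end{equation}
For large $m$ they hold with $\delta=0$. Fix such an $m$. By compactness they
then hold with some $\delta\in(0,1)$, which we also fix.

\smallskip
\noindent\emph{Step 2. Two functions.}
For $(\theta,\zeta)\in[0,\pi]\times\oD$ put, with principal branches,
\[
\tau_\theta(\zeta)=(1-e^{i\theta}\zeta)^{\eps}\,(1-e^{-i\theta}\zeta)^{\eps}.
\]
This function is continuous in $(\theta,\zeta)$ and holomorphic in
$\zeta\in\D$. It equals $1$ for $\zeta=0$ and vanishes on the set
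$Z=\{(\theta,\zeta):\zeta=e^{\pm i\theta}\}$. Its values lie in the sector
$|t|\le4^\eps$, $|\arg t|\le\pi\eps$. Fix $\eps>0$ so small that this sector
is contained in $U$.

For $\zeta\in\D$ put
\[
u_\theta(\zeta)=\frac1{2\pi}\int_{-\theta}^{\theta}
\frac{e^{is}+\zeta}{e^{is}-\zeta}\,ds
=\frac\theta\pi+
\frac{\log(1-e^{-i\theta}\zeta)-\log(1-e^{i\theta}\zeta)}{\pi i}.
\]
The second expression is continuous on $([0,\pi]\times\oD)\setminus Z$. The
real part of $u_\theta$ is the harmonic measure of the arc
$|\arg\zeta|<\theta$. So it lies in $[0,1]$, and it equals $0$ or $1$ at each
point of $\T\setminus\{e^{\pm i\theta}\}$. Moreover $u_0=0$ and $u_\pi=1$.

\smallskip
\noindent\emph{Step 3. The homotopy.}
Define $h_\theta(\zeta)=p$ on $Z$, and off $Z$ define
\begin{equation}\label{formula}
h_\theta(\zeta)=H\bigl(\tau_\theta(\zeta),\ \zeta\,\delta^{u_\theta(\zeta)},\
\zeta\,\delta^{1-u_\theta(\zeta)}\bigr).
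\end{equation}
The last two arguments have modulus at most $|\zeta|$. Hence $h_\theta$ is
well defined and holomorphic on $\D$. The map
$(\theta,\zeta)\mapsto h_\theta(\zeta)$ is continuous also at the points of
$Z$, because $\tau$ vanishes there and $H(t,z,w)\to p$ uniformly in $(z,w)$ as
$t\to0$.

The product of the last two arguments in \eqref{formula} is $\delta\zeta^2$,
and for $\zeta\in\T\setminus\{e^{\pm i\theta}\}$ one of them has modulus $1$.
By \eqref{incl}, $h_\theta(\oD)\subset\Omega$ and $h_\theta(\T)\subset W$. Also
$h_\theta(0)=H(1,0,0)=f(0)$. Thus $h_\theta$, $0\le\theta\le\pi$, is a path in
$\B$ with constant center.

Finally, since $U$ is convex, \eqref{incl} shows that
\[
\zeta\mapsto H\bigl(1-s+s\tau_0(\zeta),\,\zeta,\,s\delta\zeta\bigr)
\quad\text{and}\quad
\zeta\mapsto H\bigl(1-s+s\tau_\pi(\zeta),\,s\delta\zeta,\,\zeta\bigr),
\qquad s\in I,
\]
are paths in $\B$ with the same constant center. By \eqref{ends} the first
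joins $f$ to $h_0$ and the second joins $g$ to $h_\pi$.
\end{proof}

\begin{lemma}\label{pairs}
For $f,g\in\B_0$ we have $f\simeq g$ if and only if $(f,g)\in\E_0$. Moreover,
every $f\in\B_0$ satisfies $f\simeq\rho\circ f$, and $f\simeq f(z^M)$ for all
integers $M\ge1$.
\end{lemma}

\begin{proof}
If $(f,g)\in\E_0$, then $f\simeq g$ by Lemma \ref{key} with $K$ a point. Now
let $f_t$ be a path in $\B$ from a constant to $f$. The path $(f_t,f_t)$ shows
that $(f,f)\in\E_0$. If $f\simeq g$, then $(f,f)$ is joined to $(f,g)$ in $\E$,
so $(f,g)\in\E_0$. For the last assertion use the paths $(f_t,\rho\circ f_t)$
and $(f_t,f_t(z^M))$ in $\E$, which start at a pair of constants.
\end{proof}

\section{Plan of the proof of the theorems}

Let $Y=\B_0/\!\simeq$ and denote the class of $f$ by $[f]$. Define
$\pr:Y\to X$ by $\pr[f]=f(0)$, and $\iota:G\to Y$ by $\iota(x)=[x]$. Put
\[
S=(\{0\}\times\oD)\cup(I\times\T).
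\]
By a family of discs in $X$ we mean a continuous map $\Phi:J\times\oD\to X$,
where $J$ is a compact interval, such that each $\Phi_t=\Phi(t,\cdot)$ is
holomorphic on $\D$. Lifts are always understood to be continuous. We shall
prove four propositions.

\begin{proposition}\label{domain}
$(Y,\pr)$ has the structure of a connected Riemann domain over $X$ for which
$f\mapsto[f]$ is continuous and $\iota$ is biholomorphic onto an open subset.
\end{proposition}

\begin{proposition}\label{extension}
For every holomorphic function $\varphi$ on $G$ there is a holomorphic
function $\hat\varphi$ on $Y$ with $\hat\varphi\circ\iota=\varphi$.
\end{proposition}

\begin{proposition}\label{convex}
If $\Phi:I\times\oD\to X$ is a family of discs, then every lift of $\Phi|S$ to
$Y$ extends to a lift of $\Phi$.
\end{proposition}

\begin{proposition}\label{compare}
The map $d\mapsto[d]$ induces a bijection $\hat G\to Y$. Two discs in $\GN$
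with the same image in $Y$ are joined by a path of $G$-discs with constant
center.
\end{proposition}

We combine them with two classical results, which are also used in \cite{J}.
The first is the solution of the Levi problem by Oka \cite{O} and
Docquier--Grauert \cite{DG}.

\begin{thmA}
A connected Riemann domain $(Y,\pr)$ over a Stein manifold $X$ which has the
property stated in Proposition \ref{convex} is a Stein manifold.
\end{thmA}

The hypothesis in \cite{DG} is $p_7^*$-convexity, which follows at once from
this property. Indeed, if $p_7^*$-convexity fails, there is a continuous map
$\phi$ of the closed unit polydisc into the union of $Y$ and its boundary with
the following properties: $\pr\circ\phi$ is holomorphic; $\phi(z_1,z')\in Y$
whenever $|z_1|=1$ or $z'\in\D^{n-1}$; and some value $\phi(a_1,a')$ is a
boundary point. For the family $\Phi(t,\zeta)=\pr\phi(\zeta,ta')$, the lift
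over $S$ given by $\phi$ then does not extend to the point $(1,a_1)$.

For the second result see \cite[Section 5.4]{H} and \cite{R}.

\begin{thmB}
Let $(Y,\pr)$ be a connected Stein Riemann domain over $X$, and let
$\iota:G\to Y$ be holomorphic with $\pr\circ\iota=\mathrm{id}$. If every
holomorphic function on $\iota(G)$ extends to $Y$, then there is a
biholomorphic map $Y\to\tilde G$ which respects the projections and the
embeddings of $G$.
\end{thmB}

\begin{proof}[Proof of Theorems \ref{main} and \ref{fixed}]
By Propositions \ref{domain} and \ref{convex} and Theorem A, $Y$ is Stein. By
Proposition \ref{extension} and Theorem B, it is the envelope of holomorphy of
$G$. The bijection of Proposition \ref{compare} preserves centers, and we use
it to transfer the structure of $Y$ to $\hat G$. If $d$ is a $G$-disc with
image in $G$, the path $d(sz)$, $s\in I$, shows that $[d]=\iota(d(0))$. So
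$\iota$ corresponds to the embedding in Theorem \ref{main}. This proves
Theorem \ref{main}. Theorem \ref{fixed} follows directly from Proposition
\ref{compare}.
\end{proof}

The first two propositions follow quickly from Lemma \ref{pairs}. For
$f\in\B$ and $x\in X$ write
\[
f^x=f-f(0)+x
\]
for the translate of $f$ with center $x$.

\begin{proof}[Proof of Proposition \ref{domain}]
For $f\in\B_0$ the set $V_f=\{x\in X:f^x\in\B_0\}$ is an open neighbourhood of
$f(0)$, and $\sigma_f(x)=[f^x]$ is a section of $\pr$ over $V_f$. By Lemma
\ref{pairs}, $\sigma_f(x)=\sigma_g(x)$ if and only if $(f^x,g^x)\in\E_0$. The
set of such $x$ is therefore open and closed in $V_f\cap V_g$.

Because this set is open, the sets $\sigma_f(V)$, with $V\subset V_f$ open,
form a basis of a topology on $Y$ for which $\pr$ is a local homeomorphism.
Because it is closed, two sections which differ at a point differ throughout a
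neighbourhood of that point. So $Y$ is Hausdorff. We pull back the complex
structure of $X$ by $\pr$.

If $g$ is close to $f$, the segment from $g$ to $f^{g(0)}$ lies in $\B$ and has
constant center. Hence $[g]=\sigma_f(g(0))$, and $g\mapsto[g]$ is continuous.
So $Y$ is connected, and it has a countable base by the Poincar\'e--Volterra
theorem. Finally, $\iota$ is a continuous section of $\pr$ over $G$, hence
biholomorphic onto an open set.
\end{proof}

\noindent\emph{Remark.} Composition with $\rho$ turns paths in $\B$ into paths
of discs in $X$ with the same centers, and $f\simeq\rho\circ f$ on $\B_0$.
Thus $Y$ is the component of the constant discs in the quotient space of
\cite[Section 3]{LP}. For Stein $X$ this component is therefore Hausdorff. We
make no claim about the other components.

\begin{proof}[Proof of Proposition \ref{extension}]
The mean value
\[
\mu(f)=\frac1{2\pi}\int_0^{2\pi}\varphi\bigl(\rho(f(e^{is}))\bigr)\,ds
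\]
is a holomorphic function on $\B$. If $f(\oD)\subset W$, then
$\mu(f)=\varphi(f(0))$. So the holomorphic function $\mu(f)-\mu(g)$ on $\E$
vanishes near each pair $(p,p)$, $p\in G$. By the identity theorem it vanishes
on the connected manifold $\E_0$. By Lemma \ref{pairs},
$\hat\varphi([f])=\mu(f)$ is well defined on $Y$. It is holomorphic because
$\hat\varphi(\sigma_f(x))=\mu(f^x)$, and $\hat\varphi\circ\iota=\varphi$.
\end{proof}

\section{Pseudoconvexity of the Riemann domain $Y$}

We first choose representatives continuously over a cube. Recall that, since
$Y$ is Hausdorff, a lift to $Y$ of a path in $X$ is determined by its initial
point.

\begin{lemma}\label{cube}
For every continuous map $\psi:I^m\to Y$ there is a continuous map
$F:I^m\to\B_0$ with $[F]=\psi$.
\end{lemma}

\begin{proof}
If $C\subset\B_0$ is compact, there is $\eta>0$ such that $f^x\in\B_0$
whenever $f\in C$, $x\in X$ and $|x-f(0)|<\eta$. Uniqueness of lifts gives the
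following.
\begin{itemize}
\item[$(*)$] If $f\in C$, and $[f]$ is joined to $y\in Y$ by a path whose
projection has diameter less than $\eta$, then $[f^{\pr(y)}]=y$.
\end{itemize}

We use induction on $m$, the case $m=0$ being trivial. Write $I^m=K\times I$
with $K=I^{m-1}$. Given $s\in I$, let $F':K\to\B_0$ be a lift of
$\psi(\cdot,s)$. By $(*)$, the map $(k,t)\mapsto F'(k)^{\pr\psi(k,t)}$ lifts
$\psi$ for $t$ near $s$. By compactness there are a partition
$0=t_0<\dots<t_l=1$ and lifts $F_j:K\times[t_{j-1},t_j]\to\B_0$ of $\psi$.

For $0<j<l$, the map $k\mapsto(F_j(k,t_j),F_{j+1}(k,t_j))$ takes values in
$\E_0$, by Lemma \ref{pairs}. Since $K$ is contractible and $\E_0$ is path
connected, this map is homotopic to a constant $(p,p)$. Lemma \ref{key} gives
a homotopy $L_j$ from $F_j(\cdot,t_j)$ to $F_{j+1}(\cdot,t_j)$ with fixed
centers, and hence with fixed classes.

Concatenate $F_1,L_1,F_2,\dots,L_{l-1},F_l$ in the last variable. Run through
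$L_j$ on a short interval around $t_j$, and through the $F_j$, affinely
reparametrized, on the remaining intervals. We obtain a continuous map
$F'':K\times I\to\B_0$ with
\[
[F''(k,t)]=\psi(k,\lambda(t)).
\]
Here $\lambda:I\to I$ tends uniformly to the identity as the short intervals
shrink, while the compact image $C$ of $F''$ does not change. So if the
intervals are short enough, $(*)$ applies to all the paths $\psi(k,s)$ with
$s$ running from $\lambda(t)$ to $t$. Then $F(k,t)=F''(k,t)^{\pr\psi(k,t)}$ is
the required lift.
\end{proof}

The next lemma is the usual approximate solution of a Riemann--Hilbert
problem.

\begin{lemma}\label{RH}
Let $\Phi:J\times\oD\to X$ be a family of discs, and let $F:J\times\T\to\B$ be
a continuous map such that $F(t,\zeta)$ has center $\Phi_t(\zeta)$. Then there
are a path $h_t$, $t\in J$, in $\B$ and an integer $M\ge1$ such that
\begin{itemize}
\item[(a)] $h_t(0)=\Phi_t(0)$ for all $t$;
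\item[(b)] $h_t(z)=f(z^M)$ for each $t$ at which $F(t,\zeta)=f$ is independent
of $\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
The Fej\'er means of the $A_0$-valued functions
$\zeta\mapsto F(t,\zeta)-\Phi_t(\zeta)$ converge to them uniformly on
$J\times\T$. The $m$-th mean has the form $\sum_{|j|\le m}\zeta^ja_{j,t}$,
where $a_{j,t}\in A_0$ is continuous in $t$. Put
\[
R_t(\zeta,z)=\Phi_t(\zeta)+\sum_{|j|\le m}\zeta^ja_{j,t}(z),
\qquad 0<|\zeta|\le1,\quad|z|\le1.
\]
Fix $m$ so large that $R_t(\T\times\oD)\subset\Omega$ and
$R_t(\T\times\T)\subset W$ for all $t$. Then fix $r\in(0,1)$ such that
$R_t(\zeta,z)\in\Omega$ for $r\le|\zeta|\le1$ and all $t$ and $z$.

For $M>m$ put $h_t(\zeta)=R_t(\zeta,\zeta^M)$. Since $a_{j,t}(0)=0$, the
Schwarz lemma gives
\[
|h_t(\zeta)-\Phi_t(\zeta)|\le c\,|\zeta|^{M-m},
\]
with $c$ independent of $t$ and $M$. So $h_t$ extends holomorphically to $0$,
satisfies (a), and is a path in $A$. For large $M$ the estimate also gives
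$h_t(\zeta)\in\Omega$ for $|\zeta|\le r$. By the choice of $r$ and $m$, we have
$h_t(\zeta)\in\Omega$ for $r\le|\zeta|\le1$ and $h_t(\T)\subset W$. Thus
$h_t\in\B$.

In the situation of (b), $\Phi_t$ is the constant $f(0)$ and every Fej\'er
mean equals $f-f(0)$. Hence $R_t(\zeta,z)=f(z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{convex}]
Let $\psi:S\to Y$ be a lift of $\Phi|S$. The set $S$ is homeomorphic to a
square. So Lemma \ref{cube} gives a continuous map $F:S\to\B_0$ with
$[F]=\psi$. Put $f=F(0,0)$. Extend $\Phi$ to $[-1,1]\times\oD$, and
$F|I\times\T$ to $[-1,1]\times\T$, by
\[
\Phi(t,\zeta)=\Phi(0,(1+t)\zeta),\qquad F(t,\zeta)=F(0,(1+t)\zeta),
\qquad-1\le t\le0.
\]
Then $F(-1,\zeta)=f$ for all $\zeta\in\T$. Lemma \ref{RH} gives a path $h_t$,
$-1\le t\le1$, in $\B$ with centers $\Phi(t,0)$ and with $h_{-1}(z)=f(z^M)$.
The center is constant for $t\le0$, so Lemma \ref{pairs} gives
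$h_0\simeq h_{-1}\simeq f$. Hence the path lies in $\B_0$, and $t\mapsto[h_t]$,
$t\in I$, is a lift of $\Phi(\cdot,0)$ starting at $[f]=\psi(0,0)$.

Now compose $\Phi$ and $\psi$, in the second variable, with an automorphism of
$\D$ that sends $0$ to a given point $a\in\D$. The same argument shows that the
path $\Phi(\cdot,a)$ has a lift $\Psi(\cdot,a)$ starting at $\psi(0,a)$. For
$a\in\T$ such a lift is $\Psi(\cdot,a)=\psi(\cdot,a)$. The resulting map
$\Psi:I\times\oD\to Y$ extends $\psi$.

Continuity of $\Psi$ follows as in the monodromy theorem. Cover the path
$\Psi(\cdot,a)$ by a finite chain of open sets on which $\pr$ is injective. For
$a'$ near $a$, the corresponding local inverses of $\pr$ define a lift of
$\Phi(\cdot,a')$ which starts at $\psi(0,a')$ and is continuous in $(t,a')$. By
uniqueness it is $\Psi(\cdot,a')$.
\end{proof}

\section{Immersed discs}

It remains to pass from $\B$ to discs immersed in $X$. This is a general
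position argument.

\begin{lemma}\label{immersed}
\textup{(a)} If two $G$-discs are joined by a path in $\B$, then they are
joined by a path of $G$-discs. If the first path has constant center, the
second can be chosen with constant center.

\textup{(b)} For every $f\in\B_0$ there is a $G$-disc $d$ with $d\simeq f$.
\end{lemma}

\begin{proof}
Let $f_t$, $t\in I$, be any path in $\B$. Choose $r\in(0,1)$ such that the
discs $f_t(sz)$, $r\le s\le1$, lie in $\B$. Let $b_t$ be a Bernstein
polynomial of $t\mapsto f_t$, of so high a degree that $b_t(\oD)\subset\Omega$
and $b_t(r\T)\subset W$ for $t\in I$. For small $v\in\C^N$ put
\[
e_t(z)=\rho(b_t(rz)),\qquad e^v_t(z)=\rho(e_t(z)+zv).
\]
The map $e_t^v(z)$ is smooth in $(t,z,v)$ near $I\times\oD\times\{0\}$ and
holomorphic in $z$. It takes values in $X$, and $e^v_t(\T)\subset G$ for
$t\in I$ and small $v$.

Regard the derivative
\[
(t,z,v)\mapsto(e_t^v)'(z)=d\rho_{e_t(z)+zv}\bigl(e_t'(z)+v\bigr)
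\]
as a map into the tangent bundle $TX$. At a point where $v=0$ and $e_t'(z)=0$,
the differential of this expression with respect to $v$ is $d\rho_{e_t(z)}$,
which maps $\C^N$ onto $T_{e_t(z)}X$. So the map is transversal to the zero
section along $I\times\oD\times\{0\}$, and hence in a neighbourhood of this
set. Its zeros there form a manifold of real dimension $3+2N-2n<2N$, whose
projection to the $v$-space has measure zero. Consequently there are
arbitrarily small $v$ for which $e^v_t$, $t\in I$, is a path of $G$-discs.

Suppose $f_0$ and $f_1$ are $G$-discs. For $j=0,1$ we have $e_j(z)=f_j(rz)$.
If $v$ is small enough, $f_j$ is therefore joined to $e_j^v$ through the
$G$-discs $f_j(sz)$, $r\le s\le1$, and $e_j^{sv}$, $0\le s\le1$. If all $f_t$
have the same center, then all the discs constructed have this center. This
proves (a).

For (b) take the constant path $f_t=f$. Then $b_t=f$, and by Lemma \ref{pairs}
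\[
f\simeq f(rz)\simeq\rho(f(rz))=e_0\simeq e_0^v.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
Clearly $\GN\subset\B_0$. Conversely, a $G$-disc in $\B_0$ is joined in $\B$
to a small $G$-disc with image in $G$, so it lies in $\GN$ by Lemma
\ref{immersed}(a). By Lemma \ref{immersed}(b), the map $\GN\to Y$ is then
surjective.

On $\GN$ the relation $\simeq$ has property (i) of Definition \ref{equiv},
because a disc with image in $G$ shrinks to its center. It has property (ii)
by Lemma \ref{pairs}. Hence $d\sim d'$ implies $d\simeq d'$.

Conversely, let $d\simeq d'$. By Lemma \ref{immersed}(a) there is a path $d_t$
of $G$-discs from $d$ to $d'$ with constant center. Property (ii) of $\sim$,
applied to the pairs $(d,d_t)$, gives $d\sim d'$.
\end{proof}

This completes the proof of Theorems \ref{main} and \ref{fixed}.

\section{Proof of the corollary}

Identify $(\tilde G,i)$ with $(Y,\iota)$ and write $y=[d_1]$ with
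$d_1\in\GN$. Choose a family $\Phi(t,z)=d_t(z)$, $t\in I$, in which $d_0$ is a
point of $G$ and $d_t$ is a $G$-disc for $t>0$. Then $\Phi(S)\subset G$. By
Proposition \ref{convex}, the lift $\iota\circ\Phi|S$ extends to a lift
$\tilde d_t(z)$ of $\Phi$. The discs $\tilde d_t$ have boundary in $\iota(G)$
and are immersed for $t>0$, and $\tilde d_0$ is constant. The paths
$\tilde d_t(0)$ and $[d_t]$ are lifts of $d_t(0)$ with the same initial point.
Hence $\tilde d_1(0)=y$. \hfill$\square$

\end{document}
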